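\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\vv}[1]{\vec{#1}}

\begin{document}

\title{Exotic nuclei in the semi-unitary limit:\\
a bound alpha particle without Thomas collapse}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Doubly charmed baryons may behave as nucleons for which only the spin-triplet interaction is resonant. It has been conjectured that four particles in this semi-unitary limit are Efimov-like and undergo Thomas collapse. Here we prove that the conjecture is false: in the contact-range theory the four-body energy is bounded from below in every channel, without three- or four-body forces. We also prove that the four-body system nonetheless binds for every positive scattering length, with $B_4>2.05\,B_2$, while the three-body system never does. The same lower bound on $B_4$ holds for two $X(3872)$ molecules. These results depend on a single recoupling coefficient $c$, which is $1/4$ in the semi-unitary limit. We show that four-body collapse begins between $c=1/4$ and $c=0.312$, well before three-body collapse at $c=0.413$. Identical spin-one bosons resonant in the $J=0$ channel have $c=1/3$, and thus display a four-body Efimov effect with equal masses and no trimers.
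\end{abstract}

\section{Introduction}
\label{sec:intro}

Shallow bound states of heavy hadrons~\cite{VO} can be described by the same contact-range effective field theory (EFT) as the deuteron~\cite{BK}. What happens when more particles are added depends on spin and flavor. Nucleons, whose two S-wave channels are both close to unitarity~\cite{Konig}, undergo Thomas collapse~\cite{Thomas}, show the Efimov effect~\cite{Efimov} and need a three-body force at leading order~\cite{BHvK}. Two-component fermions of equal mass do none of this, and their dimers repel each other~\cite{PSS}.

Pavon Valderrama~\cite{PV} argued that $\Xi_{cc}$ baryons may realize an intermediate case, the {\it semi-unitary limit}, in which the triplet is resonant and the singlet is negligible. He left the fate of the three-body system (the charming triton) undecided. For the four-body system (the charming alpha particle) he counted the attractive pairs and conjectured that, without Coulomb repulsion, it is Efimov-like with scaling factor $1986.1$. The accompanying collapse could then bind four baryons even if three are unbound.

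Later work has dealt with related systems. Contessi, Kirscher and Pavon Valderrama found collapse whenever the resonant pairs of distinguishable particles form a connected graph~\cite{Graphs}. Using an averaged potential at unitarity, they also found that two $X(3872)$'s do not bind through the $X$-channel interaction alone~\cite{TripleX}. Proofs of stability are available for two species of fermions~\cite{CDFMT,MS1,MS2}, recently for any number of particles of equal mass~\cite{Goto}. In those systems S-wave particle exchange is repulsive, whereas in the semi-unitary limit it is attractive. A four-body Efimov effect without trimers is known for three fermions and a lighter particle at mass ratios between $13.384$ and $13.607$~\cite{CMP}, and an effect of this type occurs in two dimensions with three-body forces~\cite{RS}. It is absent for $2+2$ fermions~\cite{EC}.

The present manuscript settles the conjecture of Ref.~\cite{PV}, as part of a more general analysis of identical particles with one resonant scattering length $a$. Spin and flavor enter through a recoupling coefficient $c$, defined in Sect.~\ref{sec:functional}, whose largest value in the semi-unitary limit is $1/4$. With $B_A$ the $A$-body binding energy, we prove the following.
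\begin{itemize}
\item[(i)] If $c\le 1/4$ in all channels, there is no three-body bound state for any $a$.
\item[(ii)] Under the same condition four particles do not collapse, and they have no state of negative energy for $1/a\le0$. In particular there is no four-body Efimov effect.
\item[(iii)] For $a>0$, a two-dimer channel with $c>0.195$ has $B_4>2B_2$. For $c=1/4$ it has $B_4>\frac{72}{35}B_2$.
\item[(iv)] A two-dimer channel with $c>0.312$ collapses. If in addition $c\le3\sqrt3/(4\pi)\simeq0.413$ in all channels, at unitarity there are infinitely many tetramers and no trimers.
\end{itemize}
Thus the charming alpha particle does bind without a charming triton, but not for the conjectured reason. To our knowledge (iv) gives the first four-body Efimov effect without trimers for equal masses and pairwise S-wave forces in three dimensions. The proofs are analytic, and the decimal numbers in them are values of closed formulas given in the text.

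We proceed in this order. Sect.~\ref{sec:functional} sets up the energy functional. Sects.~\ref{sec:triton} and \ref{sec:collapse} prove (i) and (ii). Sect.~\ref{sec:bind} proves (iii) and applies it to the $X(3872)$. Sect.~\ref{sec:efimov} proves (iv), and Sect.~\ref{sec:summary} contains our conclusions.

\section{From contact interactions to an energy functional}
\label{sec:functional}

\subsection{The recoupling coefficient}

Let $\Pi$ project the internal state of the pair $12$ onto the resonant S-wave channel. Let $U_{ij}$ exchange the internal states of particles $i$ and $j$, with a minus sign for fermions. We define
\begin{equation}
C_3=\Pi U_{13}\Pi\,,\qquad C_4=\Pi U_{14}\Pi\,,\qquad W=\Pi U_{13}U_{24}\Pi\,,
\end{equation}
and call $c$ an eigenvalue of $C_3$. Since $(\Pi+2C_3)/3$ is the three-body symmetrizer sandwiched between two $\Pi$'s, we have $-1/2\le c\le1$. By a {\it two-dimer channel} we mean an internal state $\chi$ with $W\chi=\chi$ and $C_3\chi=C_4\chi=c\chi$.

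In the semi-unitary limit $\Pi$ selects spin $1$ and isospin $0$. Isospin exchange gives a factor $1/2$. Spin exchange gives $-1/2$ in the three-body doublet and $1$ in the quartet. With the Fermi sign,
\begin{equation}
c=\tfrac14\quad\mbox{(doublet)}\,,\qquad c=-\tfrac12\quad\mbox{(quartet)}\,.
\end{equation}
Two triplet pairs coupled to total spin zero contain only doublets. This is the channel of the alpha particle, and it is a two-dimer channel with $c=1/4$.

A second example is that of $n$-component bosons resonant in the singlet $n^{-1/2}\sum_i|ii\rangle$. Here $c=1/n$ is the only eigenvalue, and the product of two singlets is a two-dimer channel.

\subsection{The functional}

We work in the center-of-mass frame, in units where the kinetic energy is $T=\sum_ip_i^2$. We set $\gamma=\sqrt2/a$, so that $B_2=\gamma^2$ for $a>0$. The Jacobi momenta
\begin{equation}
\vv\ell=\frac{\vv p_1-\vv p_2}{\sqrt2}\,,\qquad \vv q=\frac{\vv p_3-\vv p_4}{\sqrt2}\,,\qquad \vv p=\vv p_3+\vv p_4
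\end{equation}
give $T=\ell^2+q^2+p^2$.

We use the standard quadratic form of the zero-range theory~\cite{STM,DFT,MS2}. For $\mu>0$ a wave function is written as $\Psi=\phi+(T+\mu^2)^{-1}\rho$. Here $\phi$ has finite kinetic energy, and $\rho$ is the sum over the six pairs of the permutations of an amplitude $\xi(\vv q,\vv p)=\Pi\xi$. The energy $\mathcal E[\Psi]$ is given by
\begin{align}
\mathcal E[\Psi]+\mu^2\|\Psi\|^2&=\langle\phi,(T+\mu^2)\phi\rangle+12\pi^2\,\Phi_\mu[\xi]\,,\label{eq:energy}\\
\Phi_\mu[\xi]&=\langle\xi,(Q-\gamma-WH-2C_3K_3-2C_4K_4)\,\xi\rangle\,,\label{eq:Phi}
\end{align}
where $Q=(q^2+p^2+\mu^2)^{1/2}$ and $\langle\xi,Q\xi\rangle<\infty$. The term $Q-\gamma$ is the renormalized inverse propagator of the pair $12$. The other terms come from applying $\int d^3\ell/[2\pi^2(T+\mu^2)]$ to the amplitudes of the remaining pairs. The pair $34$ gives
\begin{equation}
H\xi(\vv q,\vv p)=\frac1{2\pi^2}\int d^3q'\,\frac{\xi(\vv q\,',-\vv p)}{q'^2+Q^2}\,.
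\end{equation}
The pairs $13$ and $23$ give $K_3$, which acts on $\vv k=\sqrt{3/2}\,(\vv p_3+\vv p_4/3)$ at fixed $\vv s_3=2\vv p_4/\sqrt3$:
\begin{equation}
K_3\xi(\vv k)=\frac1{\sqrt3\pi^2}\int d^3k'\,\frac{\xi(\vv k')}{N+\vv k\cdot\vv k'}\,,\qquad N=k^2+k'^2+\tfrac34(s_3^2+\mu^2)\,.
\end{equation}
In these variables $Q^2=k^2+s_3^2+\mu^2$. We obtain $K_4$ and $\vv s_4$ by exchanging $3$ and $4$. The three-body functional is $\langle\xi,(Q-\gamma-2C_3K_3)\xi\rangle$ with $s_3=0$.

By Eq.~(\ref{eq:energy}), there is a state of energy below $-\mu^2$ if and only if $\Phi_\mu$ takes a negative value. Moreover $\Phi_\mu$ increases with $\mu$, because
\begin{equation}
12\pi^2\,\frac{d\Phi_\mu}{d\mu^2}=\|(T+\mu^2)^{-1}\rho\|^2\,.\label{eq:mono}
\end{equation}
All our results are inequalities for this functional. As usual, we call a level below the lowest breakup threshold a bound state.

\subsection{Three tools}

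The first tool is the Schur test, which was applied to contact interactions in Refs.~\cite{MS1,MS2}. If $A$ has a symmetric nonnegative kernel and $h>0$, then
\begin{equation}
\langle\eta,A\eta\rangle\le\int\eta^2\,\frac{Ah}{h}\,.
\end{equation}

The second removes the spin. It uses the alternating sign of the exchange kernel, as in Ref.~\cite{CDFMT}. Write $K=K^e-K^o$, where the kernels of $K^e$ and $K^o$ are $1/(\sqrt3\pi^2)$ times
\begin{equation}
\frac{N}{N^2-(\vv k\cdot\vv k')^2}\qquad\mbox{and}\qquad\frac{\vv k\cdot\vv k'}{N^2-(\vv k\cdot\vv k')^2}\,.
\end{equation}
Both are positive operators, being sums of the positive semidefinite kernels $(\vv k\cdot\vv k')^n/N^{n+1}$. Split $C=C^+-C^-$ into positive and negative parts. Then $CK\le C^+K^e+C^-K^o$. The two parts act on orthogonal subspaces, $C^-\le1/2$, and $|\vv k\cdot\vv k'|\le N/2$. Therefore, if all eigenvalues obey $c\le\bar c$ for some $\bar c\ge1/4$,
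\begin{equation}
\langle\xi,C_jK_j\xi\rangle\le\bar c\,\langle\eta,K_j^e\eta\rangle\,,\label{eq:spin}
\end{equation}
where $\eta=|\xi|$ is the norm in the internal space. This covers every spin, isospin and orbital angular momentum at once.

The third is a short list of integrals. Choose units with $Q^2=1+k^2$, where $k$ stands for $q$ in the case of $H$. From the Fourier transform of the Yukawa potential,
\begin{equation}
H\,\frac{\sin kx}{k}=e^{-Qx}\,,\qquad K\,\frac{\sin kx}{k}=\frac{4\sin(kx/2)}{\sqrt3\,kx}\,e^{-\sqrt3Qx/2}\,.\label{eq:sin}
\end{equation}
Integrating against $e^{-bx}$ gives
\begin{equation}
H\,\frac1{k^2+b^2}=\frac1{Q+b}\,,\qquad K\,\frac1{k^2+b^2}=\frac4{\sqrt3\,k}\arctan\frac{k}{\sqrt3Q+2b}\,.\label{eq:lor}
\end{equation}
Integrating against $\sqrt{2x}\,e^{-x}/\Gamma(3/2)$ gives
\begin{equation}
\omega\equiv\frac{Q+2}{Q^3\sqrt{Q+1}}\,,\qquad H\omega=\frac{\sqrt2}{(Q+1)^{3/2}}\,,\qquad K\omega=\frac{4-4/\sqrt3}{(Q+\sqrt3/2)\sqrt{Q+1}}\,.\label{eq:omega}
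\end{equation}
Restoring units, the first of Eqs.~(\ref{eq:lor}) provides an exact eigenfunction:
\begin{equation}
(Q-H)\,\frac1{q^2+m^2}=\frac{m}{q^2+m^2}\,,\qquad m^2=\frac{p^2+\mu^2}2\,.\label{eq:eigen}
\end{equation}
By the Schur test it follows that $Q-H\ge\mu/\sqrt2$.

\section{Does the charming triton bind?}
\label{sec:triton}

It does not. For $\gamma\le0$ we take $h=1/k^2$, for which Eq.~(\ref{eq:lor}) gives $K^eh\le\frac{2\pi}{3\sqrt3}Qh$. By Eq.~(\ref{eq:spin}) there is no state of negative energy when
\begin{equation}
\bar c\le c_3\equiv\frac{3\sqrt3}{4\pi}\,,\label{eq:c3}
\end{equation}
which is the known threshold of the three-body Efimov effect.

For $\gamma>0$ and $\bar c=1/4$ we go to the particle-dimer threshold, $\mu=\gamma=1$. We need a positive radial function with $(Q-1)h\ge\frac12Kh$, and choose
\begin{equation}
h=\frac1{k^2}-\frac{3}{4(k^2+3)}\,,\qquad (Q-1)h=\frac{Q^2+11}{4(Q+1)(Q^2+2)}\,.
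\end{equation}
For $0\le x\le1/\sqrt3$ one has $x-x^3/3\le\arctan x\le x-4x^3/15$. Hence
\begin{equation}
\tfrac12Kh\le\frac{Q+8}{6Q(Q+2)}-\frac{8k^2}{135}\left[\frac1{Q^3}-\frac1{(Q+2)^3}\right].
\end{equation}
The bracket is at least $6/[Q(Q+2)(Q+1)^2]$, so that
\begin{equation}
(Q-1)h-\tfrac12Kh\ge\frac{(Q-1)\left[(Q+2)(Q-4)(Q-5)+\frac4{15}(Q^2+2)\right]}{12\,Q(Q+1)(Q+2)(Q^2+2)}\,.
\end{equation}
This is nonnegative for $Q\ge1$, because $(Q-4)(Q-5)\ge-1/4$. We have proved (i). In particular, the window of scattering lengths with a bound triton that Ref.~\cite{PV} reports at finite cutoff does not exist in the zero-range theory.

\section{Does the charming alpha particle collapse?}
\label{sec:collapse}

Again the answer is no. The main step is to find, at $\mu=0$, a positive function $h$ with
\begin{equation}
(Q-H)\,h\ge1.001\times\tfrac12\,(K_3^e+K_4^e)\,h\,.\label{eq:main}
\end{equation}
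Let us first see why this suffices. Set $\gamma=0$, and let $\mathcal K=\frac12\langle\eta,(K_3^e+K_4^e)\eta\rangle$, evaluated at $\mu=0$. Eqs.~(\ref{eq:mono}), (\ref{eq:spin}) and (\ref{eq:main}) and the Schur test give $\Phi_\mu\ge\Phi_0\ge10^{-3}\mathcal K$. The kernel of $K^e$ decreases with $\mu$, so we also have $\Phi_\mu\ge\mu\|\xi\|^2/\sqrt2-\mathcal K$. Eliminating $\mathcal K$ and restoring $\gamma$,
\begin{equation}
\Phi_\mu[\xi]\ge\left(\frac{\mu}{1001\sqrt2}-\gamma\right)\|\xi\|^2\,.\label{eq:stable}
\end{equation}
Thus there is no negative energy for $\gamma\le0$, while $B_4\le2\,(1001)^2B_2$ for $\gamma>0$. The constant is very crude, but its finiteness is all that (ii) requires.

\subsection{The weight and its moments}

Define $t_0=p/Q$, $t_3=s_3/Q$ and $t_4=s_4/Q$. They lie in $[0,1]$ and satisfy
\begin{equation}
\tfrac12t_0^2+\tfrac34\,(t_3^2+t_4^2)=1\,.\label{eq:constraint}
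\end{equation}
Our weight is
\begin{equation}
h=Q^{-7/2}\left[\varphi(t_0)+\frac1{t_3}+\frac1{t_4}\right],\qquad\varphi(t)=\frac{4t^{-3/2}+t^{1/2}-5}{3}\ge0\,.
\end{equation}
It is even in $\vv q$ and in $\vv p$.

Each of $H$, $K_3$ and $K_4$ conserves the modulus of one momentum, namely $p$, $s_3$ or $s_4$. By homogeneity we set this modulus to one. The corresponding $t$ then equals $1/Q$, and we write $y=1/Q^2=1/(1+k^2)$. The other two $t$'s have the form
\begin{equation}
t=\frac{|\vv k-\vv k_0|}{Q\sqrt{1+k_0^2}}\,,\label{eq:t}
\end{equation}
with $\vv k_0$ collinear with the conserved momentum. For $H$, both $t_3$ and $t_4$ have $k_0^2=1/2$. For $K_3$, $t_0$ has $k_0^2=1/2$ and $t_4$ has $k_0^2=1/8$.

The mean of $t^2$ over $\pm\vv k$ is at most $1/(1+k_0^2)$. Both $\varphi(t)$ and $1/t$ are decreasing convex functions of $t^2$. Consequently:
\begin{quote}
(P) The even parts in $\vv k$ of $\varphi(t)$ and $1/t$ are at least their values at $t^2=1/(1+k_0^2)$.
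\end{quote}

We will need the moments $J_n[u]=\frac1{4\pi}\int d^3k\,y^nu(\vv k)$. One Feynman parameter gives
\begin{equation}
J_n[Q^{-7/2}t^{-\alpha}]=\tfrac12(1+k_0^2)^{\alpha/2}\,B\!\left(\tfrac{3-\alpha}2,n+\tfrac14\right){}_2F_1\!\left(\tfrac\alpha2,n+\tfrac14;\tfrac32;-k_0^2\right).\label{eq:J}
\end{equation}
We also have
\begin{equation}
J_n[Q^{-5/2}-\omega]=\tfrac12B\!\left(\tfrac32,n-\tfrac14\right)-\frac\pi4\left\{0,\,1,\,\tfrac38,\,\tfrac{27}{128}\right\},\qquad n=0,1,2,3\,.\label{eq:Jomega}
\end{equation}
For $n\ge1$ the last term follows from $H\omega$ and its derivatives with respect to $Q^2$ at $Q=1$. For $n=0$ the two square-root divergences cancel, leaving the finite parts shown. The values are listed in Table~\ref{tab:moments}.

\begin{table}[t]
\caption{The moments of Eqs.~(\ref{eq:J}) and (\ref{eq:Jomega}).}
\label{tab:moments}
\begin{center}
\begin{tabular}{|l|c|rrrr|}
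\hline
Function & $k_0^2$ & $J_0$ & $J_1$ & $J_2$ & $J_3$\\
\hline
$Q^{-7/2}$ & & 1.748038 & 0.249720 & 0.113509 & 0.068105\\
$Q^{-7/2}t^{-1}$ & $1/2$ & 2.362646 & 0.412816 & 0.203187 & \\
$Q^{-7/2}t^{-3/2}$ & $1/2$ & 2.854817 & 0.582737 & 0.302282 & 0.191200\\
$Q^{-7/2}t^{1/2}$ & $1/2$ & 1.534342 & 0.205159 & 0.090439 & 0.053376\\
$Q^{-7/2}t^{-1}$ & $1/8$ & 2.100194 & 0.403868 & 0.215996 & 0.144126\\
$Q^{-5/2}-\omega$ & & $-2.396280$ & $-0.306142$ & $-0.134772$ & $-0.079650$\\
\hline
\end{tabular}
\end{center}
\end{table}

Moments are turned into bounds by the Gauss--Radau inequality. Let $\nu$ be a positive measure on $[0,1]$ with moments $\nu_n$, and let $\kappa>-1$. Then
\begin{gather}
\int\frac{y\,d\nu(y)}{1+\kappa y}\le\frac{w_1y_1}{1+\kappa y_1}+\frac{w_2}{1+\kappa}\,,\label{eq:radau}\\
y_1=\frac{\nu_1-\nu_2}{\nu_0-\nu_1}\,,\qquad w_1=\frac{\nu_0-\nu_1}{1-y_1}\,,\qquad w_2=\nu_0-w_1\,.\nonumber
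\end{gather}
Indeed, the integrand has a nonnegative third derivative. It therefore lies below the parabola that is tangent to it at $y_1$ and meets it at $1$, and the two-point rule integrates parabolas exactly. In what follows the final constants are always rounded in the direction that weakens the bound.

\subsection{The $H$ term}

At $p=1$ we write
\begin{equation}
h=\tfrac43Q^{-2}+\tfrac13Q^{-4}+\left(\sqrt6-\tfrac53\right)Q^{-7/2}+\delta_H\,,\qquad\delta_H=Q^{-7/2}\left(\frac1{t_3}+\frac1{t_4}-\sqrt6\right).
\end{equation}
The action of $H$ on the first two terms follows from Eq.~(\ref{eq:lor}) and its derivative with respect to $b$. For the third, with $r=Q^{-1/2}$,
\begin{equation}
Q^2H[Q^{-7/2}]=\frac2\pi\int_0^\infty\frac{k^2(1+k^2)^{-7/4}}{1+k^2r^4}\,dk=\frac2\pi J_1[Q^{-7/2}]\,F(r)\,,\label{eq:F}
\end{equation}
where $F(r)={}_2F_1(1,\frac32;\frac{11}4;1-r^4)$.

By (P) we have $\delta_H\ge0$. Its first three moments are $0.443491$, $0.213946$ and $0.128335$, which give $y_1=0.37296$, $w_1=0.36608$ and $w_2=0.07741$. The kernel $1/(q'^2+Q^2)$ equals $y'/(1+q^2y')$, so Eq.~(\ref{eq:radau}) applies with $\kappa=q^2$. Altogether
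\begin{gather}
Hh\le\frac{4}{3(Q+1)}+\frac{R_0(r)}{Q^2}\,,\label{eq:Hbound}\\
R_0(r)=\frac1{6(1+r^2)^2}+0.1245\,F(r)+\frac{0.2331}{1+1.68\,r^4}+0.0494\,.\nonumber
\end{gather}

\subsection{The $K$ terms}

At $s_3=1$ we write the even part of $h$ as $\omega+\delta_K$. Since $\omega\le Q^{-5/2}+\frac32Q^{-7/2}$, property (P) gives
\begin{equation}
Q^{7/2}\delta_K\ge\varphi(\sqrt{2/3})+\sqrt{9/8}-\tfrac32>0.002\,.
\end{equation}
We know $K^e\omega=K\omega$ exactly, so it remains to bound $K^e\delta_K$.

Let $u$ be the cosine of the angle between $\vv k$ and $\vv k'$. From $N^2\ge4k^2(k'^2+3/4)$ we get
\begin{equation}
\frac{N}{N^2-k^2k'^2u^2}\le\frac1N\left[1+\frac{1-y'}{3}\,u^2\right].\label{eq:angular}
\end{equation}
Denote angular averages by $\langle\cdot\rangle$, and let $P_2$ be the Legendre polynomial of the angle to the symmetry axis $\vv s_3$. If $\langle P_2\delta_K\rangle\ge0$, the addition theorem gives
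\begin{equation}
\langle u^2\delta_K\rangle\le\tfrac13\langle\delta_K\rangle+\tfrac23\langle P_2\delta_K\rangle\,.\label{eq:addition}
\end{equation}

To control the last term we use the expansion~\cite{Sack}
\begin{equation}
\langle P_l\,|\vv k-\vv k_0|^{-\alpha}\rangle=k_>^{-\alpha}\sum_{n\ge0}\frac{(\frac{\alpha-1}2)_n}{n!}\,\frac{(\alpha/2)_{n+l}}{(3/2)_{n+l}}\,\epsilon^{2n+l}\,,
\end{equation}
where $k_>=\max(k,k_0)$ and $\epsilon=\min(k,k_0)/k_>$. Three exponents occur.
\begin{itemize}
\item For $\alpha=3/2$, the ratio of the $l=2$ to the $l=0$ coefficient increases with $n$. Hence $\langle P_2t^{-3/2}\rangle/(\epsilon^2\langle t^{-3/2}\rangle)$ increases with $\epsilon$. It goes from $7/20$ at $\epsilon=0$ to $(3/4)_2/(5/4)_2=7/15$ at $\epsilon=1$.
\item For $\alpha=1$, the corresponding ratio is exactly $1/5$.
\item For $\alpha=-1/2$, the $l=2$ sum is $-\frac{\epsilon^2}{20}\,{}_2F_1(\frac74,-\frac34;\frac72;\epsilon^2)$. Thus $-\epsilon^2/20\le\langle P_2t^{1/2}\rangle\le0$.
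\end{itemize}
As $t\le1$, the first contribution outweighs the third, and $\langle P_2\delta_K\rangle\ge0$. Using $k^2\epsilon^2\le k_0^2$ we also find
\begin{equation}
k^2\langle P_2\delta_K\rangle\le Q^{-7/2}\left\langle\tfrac{14}{45}\,t_0^{-3/2}+\tfrac1{40}\,t_4^{-1}\right\rangle.
\end{equation}

We insert this in Eqs.~(\ref{eq:angular}) and (\ref{eq:addition}) and use $1-y=k^2y$. The result is
\begin{equation}
K^e\delta_K\le\frac4{\sqrt3\pi}\int\frac{y'\,d\nu(y')}{1+(k^2-\frac14)y'}\,,
\end{equation}
where $\nu$ is a positive measure with moments
\begin{equation}
\nu_n=\frac{10J_n[\delta_K]-J_{n+1}[\delta_K]}9+\frac{28}{405}J_{n+1}[Q^{-7/2}t_0^{-3/2}]+\frac1{180}J_{n+1}[Q^{-7/2}t_4^{-1}]\,.
\end{equation}
Table~\ref{tab:moments} gives
\begin{align}
J_{0,1,2,3}[\delta_K]&=1.108387,\ \ 0.526895,\ \ 0.325231,\ \ 0.223692\,,\\
\nu_{0,1,2}&=1.215529,\ \ 0.571401,\ \ 0.350533\,,
\end{align}
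and hence $y_1=0.34290$, $w_1=0.98025$ and $w_2=0.23528$. Eqs.~(\ref{eq:omega}) and (\ref{eq:radau}) now yield, again with $r=Q^{-1/2}$,
\begin{gather}
\tfrac12K_3^eh\le\frac{R_1(r)}{Q^{3/2}}\,,\label{eq:Kbound}\\
R_1(r)=\frac{0.8453}{(1+0.866\,r^2)\sqrt{1+r^2}}+\frac{0.3604\,r}{1+1.666\,r^4}+\frac{0.0866\,r}{1-r^4/4}\,.\nonumber
\end{gather}
The same bound holds for $K_4^e$.

\subsection{Putting the pieces together}

Define
\begin{align}
G_0(r)&=\frac4{3(1+r^2)}+\frac{r^2}3-R_0(r)-0.757\,r+0.1\,r^5\,,\\
G_1(r)&=1-R_1(r)-0.555\,r^2+0.15\,r^6\,,
\end{align}
and let $r_j=\sqrt{t_j}$. By Eq.~(\ref{eq:constraint}),
\begin{equation}
0.757-0.1\,t_0^2+\sum_{j=3,4}(0.555-0.15\,t_j^2)=1.667>\tfrac53\,.
\end{equation}
Eqs.~(\ref{eq:Hbound}) and (\ref{eq:Kbound}) therefore give
\begin{equation}
Q^{5/2}\left[Q-H-\tfrac12(K_3^e+K_4^e)\right]h\ge\frac{G_0(r_0)}{r_0}+\frac{G_1(r_3)}{t_3}+\frac{G_1(r_4)}{t_4}\,.\label{eq:residual}
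\end{equation}
The four-body problem has been reduced to the signs of two explicit functions on $[0,1]$. Table~\ref{tab:G} lists their values with spacing $0.1$. A function with $G''\le M$ lies at most $M/800$ below the linear interpolation of such a table, so we only need upper bounds on the second derivatives.

\begin{table}[t]
\caption{Values of $F$, $G_0$ and $G_1$.}
\label{tab:G}
\begin{center}
\small
\setlength{\tabcolsep}{3.5pt}
\begin{tabular}{|c|ccccccccccc|}
\hline
$r$ & 0 & 0.1 & 0.2 & 0.3 & 0.4 & 0.5 & 0.6 & 0.7 & 0.8 & 0.9 & 1\\
\hline
$F$ & 7 & 6.1117 & 5.2383 & 4.4077 & 3.6484 & 2.9802 & 2.4109 & 1.9385 & 1.5542 & 1.2456 & 1\\
$10^3G_0$ & 12.7 & 41.0 & 55.9 & 58.0 & 50.0 & 36.6 & 22.9 & 13.2 & 10.6 & 18.2 & 40.5\\
$10^3G_1$ & 154.7 & 115.9 & 87.5 & 66.3 & 49.4 & 34.9 & 23.1 & 14.8 & 10.9 & 12.7 & 24.0\\
\hline
\end{tabular}
\end{center}
\end{table}

First, $F$ is convex. Integrating by parts in Eq.~(\ref{eq:F}) shows that $F-rF'$ is a positive multiple of $\int_0^\infty k^2(1+k^2)^{-11/4}(1+k^2r^4)^{-1}dk$. This decreases with $r$, so $F''\ge0$. Next, for $b>0$,
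\begin{align}
-\left(\frac1{1+br^4}\right)''&\le\frac{12\,br^2}{(1+br^4)^3}\le3.11\,b^{1/2}\,,\\
-\left(\frac r{1+br^4}\right)''&\le\frac{20\,br^3}{(1+br^4)^3}\le3.71\,b^{1/4}\,.
\end{align}

In $G_0''$, each of the terms $\frac43(1+r^2)^{-1}$, $\frac13r^2$ and $-\frac16(1+r^2)^{-2}$ contributes at most $2/3$. The term with $b=1.68$ contributes less than $1$, and $0.1\,r^5$ at most $2$. Hence $G_0''<5$ and $G_0>0.0105-0.0063>0$.

The first term of $R_1$ is a convex function of $r^2$ whose slope at the origin exceeds $-1.155$. It contributes at most $2.31$ to $G_1''$. The second contributes at most $1.52$, and the third is convex. Hence $G_1''\le2.31+1.52-1.11+4.5<7.3$ and $G_1>0.0108-0.0092>10^{-3}$.

Finally, $G_1>0$ implies $R_1<1$, that is, $\frac12Q^{5/2}K_j^eh\le1/t_j$. Eq.~(\ref{eq:residual}) then gives Eq.~(\ref{eq:main}). This proves (ii) and disproves the conjecture of Ref.~\cite{PV}.

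\section{Does the charming alpha particle bind?}
\label{sec:bind}

Although there is no collapse, particle exchange makes two dimers attract each other when $c>0$. We now show that for $c=1/4$ this is enough to bind them.

\subsection{A trial amplitude}

In a two-dimer channel we take
\begin{equation}
\xi=\frac{g(p)}{p^2\,(q^2+m^2)}\,\chi\,,\qquad m^2=\frac{p^2+\mu^2}2\,,\label{eq:trial}
\end{equation}
with $g\ge0$ and $\int_0^\infty g^2p^{-2}dp<\infty$. By Eq.~(\ref{eq:eigen}),
\begin{equation}
\langle\xi,(Q-\gamma-H)\xi\rangle=4\pi^3D\,,\qquad D=\int_0^\infty\frac{g^2}{p^2}\left(1-\frac\gamma m\right)dp\,.\label{eq:D}
\end{equation}

This step needs a comment, because $\langle\xi,Q\xi\rangle$ alone diverges logarithmically. Multiply $\xi$ by a function $\theta(q)$ that equals $1$ for $q<1$ and falls linearly in $\ln q$ to zero at $q=e^L$. Eq.~(\ref{eq:eigen}) gives
\begin{equation}
\langle\theta\xi,(Q-H-m)\theta\xi\rangle=\int\frac{d^3p\,d^3q\,d^3q'}{4\pi^2}\,\frac{|\xi(q,p)||\xi(q',p)|\,[\theta(q)-\theta(q')]^2}{q^2+q'^2+2m^2}\,.
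\end{equation}
This is at most a constant times $\int dq\,dq'\,[\theta(q)-\theta(q')]^2/(q^2+q'^2)=O(1/L)$. The remaining terms converge monotonically as $L\to\infty$. Any strict inequality obtained from Eq.~(\ref{eq:trial}) thus also holds for an admissible amplitude.

The two $K$ terms are equal. To evaluate $K_3$ we use $\vv p$, $\vv p\,'=\vv p_1+\vv p_4$ and $\vv z=\vv p_2+\vv p_4$, for which
\begin{gather}
T=p^2+p'^2+z^2\,,\\
2(q^2+m^2)=T+\mu^2+2\vv z\cdot\vv p\,'\,,\qquad 2(q'^2+m'^2)=T+\mu^2+2\vv z\cdot\vv p\,.\nonumber
\end{gather}
Primes refer to the exchanged amplitude. We combine these two denominators with $T+\mu^2$ by Feynman parameters and integrate over $\vv z$:
\begin{equation}
\langle\xi,K_3\xi\rangle=\frac12\int\frac{d^3p\,d^3p'}{p^2p'^2}\,g(p)g(p')\,\mathbb E\,\Delta^{-3/2}\,,\qquad\Delta=\mu^2+p^2+p'^2-|x_1\vv p\,'+x_2\vv p|^2\,.
\end{equation}
Here $\mathbb E$ is the uniform average over $x_1,x_2\ge0$ with $x_1+x_2\le1$. By convexity, replacing $\Delta$ by its angular average can only lower the integral. We arrive at
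\begin{gather}
\frac{\Phi_\mu[\xi]}{4\pi^3}\le D-4c\,I\,,\label{eq:var}\\
I=\frac2\pi\int_0^\infty\!\!\int_0^\infty dp\,dp'\;\mathbb E\,\frac{g(p)g(p')}{[\mu^2+(1-x_2^2)p^2+(1-x_1^2)p'^2]^{3/2}}\,.\nonumber
\end{gather}

\subsection{An alpha particle without a triton}

Set $\mu=1$ and $2\gamma^2=1-b^2$ with $0<b<1$. Choose $g=1-v$, with $v=b^2/(p^2+b^2)$. Writing $\sigma=\sqrt{1+p^2}$,
\begin{equation}
D=\int_0^\infty\frac{(1-v)\,dp}{\sigma\,(\sigma+\sqrt{1-b^2})}\le\frac{\arcsin b}b-\int_0^\infty\frac{v\,dp}{2\sigma^2}=\frac{\arcsin b}b-\frac{\pi b}{4(1+b)}\,.
\end{equation}
In $I$ we use $g(p)g(p')\ge1-v(p)-v(p')$. In each negative term we set the argument of $v$ to zero in the denominator. With $A_i=(1-x_i^2)^{-1/2}$, this gives $I\ge\mathbb EA_1A_2-2b\,\mathbb EA_1$. Now $A_1A_2\ge A_1+A_2-1$ and $\mathbb EA_i=\pi-2$, so
\begin{equation}
I\ge2\pi-5-2b\,(\pi-2)\,.
\end{equation}

Taking $b$ small shows that $B_4>2B_2$ whenever $c>1/(8\pi-20)=0.1948\ldots$ For $c=1/4$ we take $b=1/6$, which gives $D<0.893$ and $I>0.902$. Hence $\Phi_\mu<0$ at $\mu^2=\frac{72}{35}\gamma^2$, that is,
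\begin{equation}
B_4>\frac{72}{35}\,B_2\,.\label{eq:B4}
\end{equation}
This proves (iii). By Sect.~\ref{sec:triton} the lowest breakup threshold is that of two dimers, so the charming alpha particle is bound. By Sect.~\ref{sec:collapse} its energy is finite. Since $a$ is the only scale in the functional, $B_4/B_2$ is a pure number.

\subsection{What about two $X(3872)$'s?}

At leading order the $X(3872)$ is the molecule $(D^0\bar D^{*0}+\bar D^0D^{*0})/\sqrt2$~\cite{BK}. Consider two of them with aligned spins, $J=2$. For equal meson masses this is the $n=4$ singlet model of Sect.~\ref{sec:functional}, so (i)--(iii) apply. Statement (ii) proves the absence of binding at $B_X=0$ that Ref.~\cite{TripleX} found with an averaged potential. Statement (iii) shows that the outcome is the opposite for every $B_X>0$, with no additional attraction.

The lower bound on the binding energy does not need equal masses. Let particles $1,3$ be the pseudoscalars and $2,4$ the vectors, and let $d=(m_D-m_{D^*})/(m_D+m_{D^*})$. In mass-scaled Jacobi momenta Eq.~(\ref{eq:D}) is unchanged. There are two exchange terms, from the pairs $14$ and $32$, each with flavor overlap $1/2$. Their total weight is again $4c=1$.

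Let $\vv p$ and $\vv p\,'$ be the dimer-dimer momenta of the two pairings, and $\vv z$ the relative momentum of the pairs $13$ and $24$. Define
\begin{equation}
\vv w=\frac{\vv p\,'-d\,\vv p}{\sqrt{1-d^2}}\,,\qquad\vv w\,'=\frac{\vv p-d\,\vv p\,'}{\sqrt{1-d^2}}\,.
\end{equation}
Then $T=z^2+p^2+w^2$, $\sqrt2\,\vv q=\vv z-\vv w$ and $\sqrt2\,\vv q\,'=\vv z\pm\vv w\,'$, with one sign for each exchange term. The Jacobian is $(1-d^2)^{-3/2}$, so $\Delta$ is replaced by
\begin{equation}
(1-d^2)\left[\mu^2+p^2+w^2-|x_1\vv w\mp x_2\vv w\,'|^2\right].
\end{equation}
Its average over angles and over the two signs is
\begin{equation}
(1-d^2)\mu^2+(1-x_2^2-d^2x_1^2)\,p^2+(1-x_1^2-d^2x_2^2)\,p'^2\,,
\end{equation}
which is largest at $d=0$. Eq.~(\ref{eq:var}) thus holds for every mass ratio, and
\begin{equation}
B_{XX}>\frac{72}{35}\,B_X\,,
\end{equation}
with $B_{XX}$ measured from the four-meson threshold. We have proved (i) and (ii) only for equal masses. For the three-meson system at the physical masses we refer to Ref.~\cite{CHS}.

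\section{A four-body Efimov effect with equal masses}
\label{sec:efimov}

Collapse of four particles without collapse of three, the possibility raised in Ref.~\cite{PV}, does occur for slightly larger $c$. Set $\mu=\gamma=0$ in Eq.~(\ref{eq:var}). Take $g=\sqrt p$ for $1<p<\lambda$ and $g=0$ otherwise. Then $D=\ln\lambda$, and
\begin{equation}
\lim_{\lambda\to\infty}\frac{I}{\ln\lambda}=\frac1\pi\,B\!\left(\tfrac34,\tfrac34\right)\mathbb E\,(A_1A_2)^{3/2}\,.
\end{equation}
Since $\mathbb EA_i^{3/2}=B(\frac12,\frac14)-4$, the last average is at least $2B(\frac12,\frac14)-9>1.488$. With $B(\frac34,\frac34)>1.694$, the limit exceeds $0.802$. Thus $\Phi_0$ takes negative values when
\begin{equation}
c>0.312\,.
\end{equation}
Dilating such an amplitude to high momenta makes $\Phi_\mu$ negative for any fixed $\mu$ and $\gamma$. The energy is then unbounded from below, which is Thomas collapse.

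To obtain the Efimov effect we set $\gamma=0$ and stop the collapse by restricting $\xi$ to $q^2+p^2<\Lambda^2$. The form $\Phi_0$ is continuous in the norm $\langle\xi,Q\xi\rangle^{1/2}$. We can therefore choose $\xi_0$ below the cutoff, with $\Phi_0[\xi_0]<0$, supported where $p$, $p_3$ and $p_4$ all lie in an interval $[\lambda_1,\lambda_2]$ with $\lambda_1>0$. By continuity, $\Phi_\mu[\xi_0]<0$ for $\mu$ up to some $\mu_0>0$.

Take $R>\lambda_2/\lambda_1$ and define $\xi_j(\vv q,\vv p)=\xi_0(R^j\vv q,R^j\vv p)$. Every term of Eq.~(\ref{eq:Phi}) conserves one of $p$, $p_3$ and $p_4$. All cross terms between different $\xi_j$ thus vanish, and $\Phi_\mu$ is negative on the span of $\xi_0,\dots,\xi_j$ at $\mu=\mu_0R^{-j}$. By the min-max principle the four-body levels satisfy
\begin{equation}
E_j<-\mu_0^2\,R^{-2j}\,,\qquad j=0,1,2,\dots
\end{equation}
If Eq.~(\ref{eq:c3}) holds, no subsystem is bound, and all these levels lie below every breakup threshold. This proves (iv).

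For the $n$-component singlet models the outcome is as follows.
\begin{center}
\begin{tabular}{|c|l|l|}
\hline
$n=1/c$ & Three particles & Four particles\\
\hline
$1,2$ & Efimov effect (known) & collapse\\
$3$ & unbound at unitarity & Efimov effect\\
$4,5$ & never bound & no collapse, bound exactly when $1/a>0$\\
$\ge6$ & never bound & no collapse\\
\hline
\end{tabular}
\end{center}
The case $n=3$ describes identical spin-one bosons with a resonant $J=0$ channel and a negligible $J=2$ interaction. It would apply to $D^*$ or $B^*$ mesons of a single charge state if their $I=1$, $J=0$ interaction were resonant. It also applies to spin-one atoms with such an interaction, whose three-body problem was studied in Ref.~\cite{CGD}.

\section{Conclusions}
\label{sec:summary}

We have determined whether three and four particles bind or collapse in the semi-unitary limit. Neither system collapses, so the leading-order energy is bounded without three- or four-body forces, and the conjectured discrete scaling is absent. The charming triton is never bound. The charming alpha particle is bound exactly when the charming deuteron is, with $B_4>\frac{72}{35}B_2$. The same exchange attraction puts two $X(3872)$ molecules below their threshold.

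The semi-unitary limit is nonetheless close to an instability. The recoupling coefficient $c_4$ at which four-body collapse begins satisfies
\begin{equation}
\tfrac14<c_4<0.312<c_3\simeq0.413\,.
\end{equation}
The interval between $c_4$ and $c_3$ contains $c=1/3$, which gives a four-body Efimov effect without any mass imbalance.

We have bounded, but not computed, $c_4$ and $B_4/B_2$, and we have not determined the scaling factor of the new Efimov tower. Our results concern the zero-range strong interaction. They omit Coulomb repulsion, which is important for $\Xi_{cc}$ baryons, and the $D^*$ width, which is important for the $X(3872)$. They also leave $A\ge5$ open. The eight-meson collapse found in Ref.~\cite{TripleX} shows that stability at $A=4$ need not extend to heavier exotic nuclei.

\end{document}
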